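\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\pw}{\mathsf{pw}}
\newcommand{\cpw}{\mathsf{cpw}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\word}{\mathsf{word}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\T}{\mathbf{T}}

\title{\bf A short proof that connected pathwidth\\ is linear fixed parameter tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A path-decomposition is \emph{connected} if the bags of each of its prefixes together induce a connected subgraph. Such decompositions describe the monotone strategies for searching a graph that keep the cleared part in one piece. Kanté, Paul, and Thilikos proved that, given a path-decomposition of width $k$ of a connected $n$-vertex graph, one can find a connected path-decomposition of width at most $w$, or decide that there is none, in $2^{O(k(w+\log k))}\cdot n$ time. We give a short self-contained proof with the same running time. The original proof combines typical sequences with chains of partitions of the boundary. We replace the partitions by one bit per boundary vertex and one further bit, using the fact that the prefixes of a vertex ordering are all connected exactly when only one vertex precedes all its neighbors. The dynamic programming then has a single routine, and its correctness follows from a single exchange lemma.
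\end{abstract}

\section{Introduction}

\paragraph{Pathwidth.}
A sequence $\langle A_1,\dots,A_p\rangle$ of vertex sets of a graph $G$, called \emph{bags}, is a \emph{path-decomposition} of $G$ if the bags containing any given vertex form a non-empty interval of the sequence and any two adjacent vertices share a bag. Its \emph{width} is $\max_j|A_j|-1$. The least possible width is the \emph{pathwidth} $\pw(G)$, introduced by Robertson and Seymour~\cite{RS83}.

\paragraph{Graph searching and connectivity.}
The bags can be read as the successive positions of a team of searchers who clear $G$ without ever giving up cleared ground. Asking that the cleared ground stay connected leads to the following notion. A path-decomposition is \emph{connected} if $G[A_1\cup\dots\cup A_j]$ is connected for every $j$, and the least width of such a decomposition is the \emph{connected pathwidth} $\cpw(G)$. Dereniowski~\cite{Der12} proved that $\cpw(G)\le 2\,\pw(G)+1$ for every connected graph $G$.

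\paragraph{Computing connected pathwidth.}
Deleting an edge can increase $\cpw$, so the general algorithms for minor-closed classes do not apply. Dereniowski, Osula, and Rz\k{a}\.{z}ewski~\cite{DOR19} showed that $\cpw(G)\le w$ can be decided in polynomial time for each fixed $w$. Kanté, Paul, and Thilikos~\cite{KPT} then gave a linear fixed parameter algorithm, and we know of no other proof of their result. By contrast, the problem becomes $\mathsf{W}[1]$-hard if it is the individual bags that must be connected~\cite{CDFMOT26}.

\paragraph{The typical sequence technique.}
Typical sequences, due to Bodlaender and Kloks~\cite{BK96} and to Lagergren and Arnborg~\cite{LA91}, compress the list of bag sizes of a partial solution to bounded length. In the absence of a connectivity requirement, the technique has been simplified several times. Bojańczyk and Pilipczuk~\cite{BP22} recast it as a rearrangement statement, the Dealternation Lemma, and Giannopoulou et al.~\cite{GPRTW} took a similar route for cutwidth. Althaus and Ziegler~\cite{AZ19} presented it as keeping one partial solution per equivalence class. Closest to this paper is the pathwidth algorithm of Fürer~\cite{Fur16}. He writes a decomposition as a sequence of introduce and forget operations, and shows that later operations can be moved to the low end of each compressed interval.

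The proof in~\cite{KPT} treats connectivity as a global property. It attaches to every position of a partial solution the partition of the boundary given by the components of the corresponding prefix. It then develops extensions, domination, projection, and insertion for these enriched sequences, and checks that they are compatible with one another. This takes some twenty lemmas, four of which are imported from~\cite{BK96}.

\paragraph{Our result.}
We give a new proof of the main theorem of~\cite{KPT}. The proof uses no outside result.

\begin{theorem}\label{th:main}
There is an algorithm that takes a connected $n$-vertex graph $G$, a path-decomposition $\sfQ$ of $G$ of width at most $k$, and an integer $w$, runs in $2^{O(k(w+\log k))}\cdot n$ time, and either returns a connected path-decomposition of $G$ of width at most $w$ or correctly reports that there is none.
\end{theorem}

As usual, $\sfQ$ is assumed to have $O(n)$ bags; otherwise the time to read it must be added.

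\paragraph{Our techniques.}
We write a path-decomposition as a word in which every vertex is opened once and closed once. A \emph{source} is a vertex opened before all its neighbors. Connectivity amounts to having only one source (Lemma~\ref{lem:words}). This is a local condition, since it survives every rearrangement of the word that keeps the order between letters of adjacent vertices. No components need to be tracked.

We insert the vertices into the word one by one, in the order given by $\sfQ$. The letters of vertices whose neighbors have all been inserted are glued into blocks, which are never split again. Each block is a \emph{ramp}: the number of open vertices is smallest at one of its ends and largest at the other. The exchange lemma (Lemma~\ref{lem:exchange}) says that, in a complete solution, each ramp can be gathered at its high end and then traded for a ramp of the same height. So only the heights matter, and after gluing there are few possible sequences of heights (Lemma~\ref{lem:ramps}).

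Several ingredients are known. The encoding by words and the gathering move are essentially those of~\cite{Fur16}. Similar moves appear in~\cite{BP22} and, much earlier, in scheduling under cumulative costs~\cite{AK78}. Ramps are the intervals that typical sequences contract, and Lemma~\ref{lem:ramps} is the count of~\cite{BK96} restated for differences. Describing connected orderings by earlier neighbors is folklore, and is used for connected search in~\cite{APT21}. Our contribution is to notice that this description passes unchanged through the gathering move, and to combine gathering and trading in one lemma that replaces the calculus of enriched sequences.

\section{Preliminaries and definitions}

Fix an input $G=(V,E)$, $\sfQ$, $k$, $w$ of Theorem~\ref{th:main}. A connected graph of pathwidth $0$ is a single vertex, so we may assume $k,w\ge1$.

\paragraph{Boundaries.}
List the vertices as $x_1,\dots,x_n$ in order of first appearance in $\sfQ$, breaking ties arbitrarily. For $0\le i\le n$, let
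\[
V_i=\{x_1,\dots,x_i\},\qquad
B_i=\{v\in V_i\mid v\text{ has a neighbor outside }V_i\},\qquad
I_i=V_i\setminus B_i .
\]
We have $|B_i|\le k$. Indeed $B_n=\emptyset$. For $i<n$, let $A$ be the first bag of $\sfQ$ containing $x_{i+1}$. A vertex of $B_i$ appears no later than $A$, and it shares a bag with a vertex that does not appear before $A$. Hence $B_i\subseteq A\setminus\{x_{i+1}\}$.

Note also that $B_i\subseteq B_{i-1}\cup\{x_i\}$ and that the neighbors of $x_i$ in $V_{i-1}$ all belong to $B_{i-1}$. In particular $|E|\le kn$. The ordering, the last neighbor of each vertex, and hence all the sets $B_i$ can be computed in $O(kn)$ time.

\paragraph{Words.}
Each vertex $v$ has two \emph{letters}: $v^+$, of weight $1$, and $v^-$, of weight $-1$. The \emph{weight} $\wt(\sigma)$ of a word $\sigma$ is the sum of the weights of its letters. Its \emph{peak} is the largest weight of a prefix, the empty prefix included. For $X\subseteq V$, the word $\sigma|X$ is obtained from $\sigma$ by keeping only the letters of the vertices of $X$.

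\subsection{Connected pathwidth}

\begin{definition}[Schedules, sources, solutions]
A \emph{schedule} of $X\subseteq V$ is a word consisting of the letters of $X$, each used once, in which $u^+$ precedes $v^-$ whenever $u,v\in X$ are equal or adjacent. A vertex $v\in X$ is a \emph{source} of the schedule if $v^+$ precedes $u^+$ for every neighbor $u\in X$ of $v$. A \emph{solution} is a schedule of $V$ with peak at most $w+1$ and at most one source.
\end{definition}

A vertex $v$ is \emph{open} after a prefix of a schedule if the prefix contains $v^+$ but not $v^-$. The weight of a prefix is the number of vertices open after it. So this weight is non-negative, and restricting a schedule to a subset gives a schedule whose peak is no larger.

\begin{lemma}\label{lem:words}
$G$ has a connected path-decomposition of width at most $w$ if and only if there is a solution. Such a decomposition can be computed from a solution in $O(wn)$ time.
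\end{lemma}

\begin{proof}
Let $\langle A_1,\dots,A_p\rangle$ be such a decomposition. We write a word in $p$ rounds. In round $j$, first write $v^+$ for each $v$ whose first bag is $A_j$, and then $v^-$ for each $v$ whose last bag is $A_j$. As $G[A_1\cup\dots\cup A_j]$ is connected, the openings in each round can be ordered so that every vertex, except the very first of the word, has a neighbor opened before it. Equal or adjacent vertices share a bag, so the word is a schedule. The vertices open during round $j$ lie in $A_j$, so its peak is at most $w+1$.

Conversely, suppose that a solution opens the vertices in the order $v_1,\dots,v_n$. Let $A_j$ be the set of vertices open just after $v_j^+$. These sets have size at most $w+1$ and are found in one scan. Each vertex lies in a non-empty interval of them. If $v_hv_j\in E$ and $h<j$, then $v_j^+$ lies between $v_h^+$ and $v_h^-$, so $v_h,v_j\in A_j$. Finally, $v_1$ is a source, hence the only one. Thus every other vertex has a neighbor opened before it, and by induction $A_1\cup\dots\cup A_j=\{v_1,\dots,v_j\}$ induces a connected subgraph.
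\end{proof}

\subsection{Ramps}

\begin{definition}[Ramps]
A non-empty word $\beta$ is a \emph{ramp} if the weight of each of its prefixes lies between $0$ and $\wt(\beta)$, inclusive. A sequence of ramps is \emph{reduced} if no two or three consecutive members concatenate to a ramp.
\end{definition}

A single letter is a ramp, and no ramp has weight $0$. The following is immediate from the definition.

\begin{observation}\label{obs:sums}
Let $\beta_1,\dots,\beta_m$ be ramps of weights $d_1,\dots,d_m$. A prefix of $\beta_1\cdots\beta_m$ that ends in $\beta_j$ has weight between $d_1+\dots+d_{j-1}$ and $d_1+\dots+d_j$. Hence $d_1,\dots,d_m$ determine the peak of $\beta_1\cdots\beta_m$ and whether this word is a ramp.
\end{observation}

\begin{lemma}\label{lem:ramps}
A reduced sequence of ramps with weights in $[-h,h]$ has at most $2h$ members, and there are at most $2\cdot4^{h}$ possibilities for its sequence of weights.
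\end{lemma}

\begin{proof}
Let $a_1,\dots,a_r$ be the absolute values of the weights. Two ramps whose weights have the same sign concatenate to a ramp, so the signs alternate. Suppose that $a_{j-1}\ge a_j\le a_{j+1}$ for some $1<j<r$. Up to a common sign, the partial sums of these three weights are
\[
0,\qquad a_{j-1},\qquad a_{j-1}-a_j,\qquad a_{j-1}-a_j+a_{j+1}.
\]
The first is the smallest and the last is the largest. By Observation~\ref{obs:sums} the three ramps concatenate to a ramp, a contradiction.

Thus $a_{j-1}\ge a_j$ implies $a_j>a_{j+1}$. It follows that $a_1,\dots,a_r$ is a strictly increasing sequence followed by a strictly decreasing one. So $r\le 2h$, and the weights are determined by two subsets of $\{1,\dots,h\}$ and the first sign.
\end{proof}

\section{States and signatures}

\subsection{Counting signatures}

\begin{definition}[States]
An \emph{$i$-state} is a sequence $\sfS=\langle\beta_1,\dots,\beta_m\rangle$ of ramps, called \emph{blocks}, such that
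\begin{itemize}
\item $\word(\sfS)=\beta_1\cdots\beta_m$ is a schedule of $V_i$ with peak at most $w+1$ and at most one source in $I_i$;
\item each letter of $B_i$ forms a block by itself.
\end{itemize}
The other blocks consist of letters of $I_i$ and are called \emph{inner}. The state is \emph{reduced} if each maximal run of consecutive inner blocks is reduced. It is \emph{extendable} if $\word(\sfS)=\tau|V_i$ for some solution $\tau$.
\end{definition}

\begin{definition}[Signature]
The \emph{signature} $\sig(\sfS)$ of an $i$-state $\sfS$ consists of
\begin{itemize}
\item the sequence obtained from $\sfS$ by replacing each inner block by its weight;
\item the set of sources of $\word(\sfS)$ in $B_i$;
\item the number, $0$ or $1$, of sources of $\word(\sfS)$ in $I_i$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:count}
For each $i$, a reduced $i$-state has $O(kw)$ blocks, and the reduced $i$-states have $2^{O(k(w+\log k))}$ distinct signatures.
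\end{lemma}

\begin{proof}
The prefixes of the word of a state have weights in $[0,w+1]$, so the weight of a block has absolute value at most $w+1$. The at most $2k$ letters of $B_i$ separate the inner blocks into at most $2k+1$ possibly empty runs. Apply Lemma~\ref{lem:ramps} with $h=w+1$ to each run. This gives $O(kw)$ blocks and at most $(2k)!\cdot(2\cdot4^{w+1})^{2k+1}\cdot2^{k+1}$ signatures.
\end{proof}

\subsection{The exchange lemma}

\begin{lemma}\label{lem:exchange}
Let $\sfS$ and $\sfS'$ be $i$-states with the same signature, possibly equal. If $\sfS$ is extendable, then there is a solution $\tau'$ with $\tau'|V_i=\word(\sfS')$ in which the letters of each block of $\sfS'$ are consecutive.
\end{lemma}

\begin{proof}
Write $\sfS=\langle\beta_1,\dots,\beta_m\rangle$ and $\sfS'=\langle\beta'_1,\dots,\beta'_m\rangle$, and let $d_j=\wt(\beta_j)=\wt(\beta'_j)$. Let $\tau$ be a solution with $\tau|V_i=\word(\sfS)$. The \emph{anchor} of $\beta_j$ is its last letter if $d_j>0$, and its first letter if $d_j<0$. Let $\varphi$ be the substitution that
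\begin{itemize}
\item replaces the anchor of each $\beta_j$ by the whole word $\beta'_j$,
\item erases the other letters of $V_i$, and
\item keeps the letters of $V\setminus V_i$.
\end{itemize}
Set $\tau'=\varphi(\tau)$. Then $\tau'|V_i=\word(\sfS')$, and the letters of each $\beta'_j$ are consecutive in $\tau'$. We check that $\tau'$ is a solution.

\smallskip\noindent\emph{Schedule.}
Let $Y=V\setminus I_i$. A letter of $B_i$ is a block at the same position of $\sfS$ and of $\sfS'$, so $\varphi$ fixes it. Letters of $I_i$ are erased or replaced by letters of $I_i$. Therefore $\tau'|Y=\tau|Y$. Every vertex and every edge of $G$ lies within $V_i$ or within $Y$. Since $\tau'|V_i$ and $\tau'|Y$ are schedules, so is $\tau'$.

\smallskip\noindent\emph{Sources.}
For the same reason, a vertex is a source of a schedule of $V$ if and only if it is a source of each of the two restrictions, to $V_i$ and to $Y$, in which it occurs. The restrictions of $\tau$ and $\tau'$ to $Y$ are equal. By the equality of signatures, their restrictions to $V_i$ have the same sources in $B_i$ and equally many in $I_i$. So $\tau$ and $\tau'$ have the same sources in $Y$ and equally many in $I_i$.

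\smallskip\noindent\emph{Peak.}
Let $\pi$ be a prefix of $\tau$. We claim that $\wt(\varphi(\pi))\le\wt(\pi)$. The letters of $\beta_j$ that occur in $\pi$ form a prefix $\rho$ of $\beta_j$, and it suffices to show, for each $j$, that $\wt(\varphi(\rho))\le\wt(\rho)$. If $\rho$ is empty or is all of $\beta_j$, equality holds. Otherwise $\rho$ contains the first letter of $\beta_j$ but not the last. The choice of the anchor and the fact that $\beta_j$ is a ramp then give
\[
\wt(\varphi(\rho))=\min\{0,d_j\}\le\wt(\rho).
\]
This proves the claim, so the prefixes of $\tau'$ of the form $\varphi(\pi)$ have weight at most $w+1$. Any other prefix of $\tau'$ ends strictly inside some ramp $\beta'_j$. Its weight lies between the weights of the prefix ending just before $\beta'_j$ and the prefix ending with $\beta'_j$, and both of these are of the form $\varphi(\pi)$.
\end{proof}

\section{Computing the connected pathwidth}

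\subsection{Extension Routine}

We compute sets $\T_0,\dots,\T_n$ of states. The set $\T_0$ contains only the empty sequence, and Algorithm~\ref{alg:ext} obtains $\T_i$ from $\T_{i-1}$.

\begin{algorithm}[h]
$\T_i\leftarrow\emptyset$\;
\ForEach{$\sfS\in\T_{i-1}$ and each sequence $\sfR$ obtained by inserting $x_i^+$ and $x_i^-$ into $\sfS$ as two new blocks}{
  \If{$\sfR$ is an $i$-state}{
    \While{two or three consecutive blocks of $\sfR$, all inner, concatenate to a ramp}{
      replace them by their concatenation\;
    }
    add $\sfR$ to $\T_i$, unless $\T_i$ contains a state with the same signature\;
  }
}
\caption{Extension Routine}\label{alg:ext}
\end{algorithm}

The while loop changes neither $\word(\sfR)$ nor the blocks formed by the letters of $B_i$. So the routine is sound by construction: $\T_i$ consists of reduced $i$-states with pairwise distinct signatures.

\begin{proposition}[Completeness]\label{prop:complete}
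If $\T_{i-1}$ contains an extendable state, then so does $\T_i$.
\end{proposition}

\begin{proof}
Let $\sfS\in\T_{i-1}$ be extendable. Lemma~\ref{lem:exchange}, with $\sfS'=\sfS$, gives a solution $\tau$ with $\tau|V_{i-1}=\word(\sfS)$ in which neither letter of $x_i$ falls inside a block of $\sfS$. Hence $\tau|V_i=\word(\sfR)$ for one of the sequences $\sfR$ tried by the routine.

The word $\tau|V_i$ is a schedule with peak at most $w+1$. Its sources in $I_i$ have no neighbor outside $V_i$, so they are sources of $\tau$, and there is at most one. Each letter of $B_i\subseteq B_{i-1}\cup\{x_i\}$ is a block of $\sfR$. Thus $\sfR$ is an extendable $i$-state, and it remains one during the while loop. Afterwards $\T_i$ contains a state with the same signature as $\sfR$, and this state is extendable by Lemma~\ref{lem:exchange}.
\end{proof}

\begin{proposition}[Running time]\label{prop:time}
Algorithm~\ref{alg:ext} can be implemented to run in $2^{O(k(w+\log k))}$ time, in such a way that the word of any stored state can be written out in $O(n)$ time.
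\end{proposition}

\begin{proof}
We store a state as its signature together with one pointer per block. A block is stored either as a letter or as a node pointing to the two or three blocks from which it was formed. Nodes are never modified, so states can share them. A concatenation takes constant time. The word of a state is read off a forest with at most $2n$ leaves and no node with only one child, which takes $O(n)$ time.

By Lemma~\ref{lem:count}, there are $2^{O(k(w+\log k))}$ states $\sfS$, and each yields $O(k^2w^2)$ sequences $\sfR$. The neighbors of $x_i$ in $V_{i-1}$ lie in $B_{i-1}$, so their letters are visible in $\sig(\sfS)$. We can therefore process $\sfR$ in time polynomial in $k$ and $w$, without looking inside any block:
\begin{itemize}
\item $\word(\sfR)$ is a schedule if and only if $x_i^+$ precedes $x_i^-$ and, for each neighbor $u\in B_{i-1}$ of $x_i$, the letter $u^+$ precedes $x_i^-$ and the letter $x_i^+$ precedes $u^-$.
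\item The vertex $x_i$ is a source if and only if $x_i^+$ precedes $u^+$ for all these neighbors $u$. The other sources are those of $\word(\sfS)$, except the neighbors of $x_i$ opened after $x_i$. The number of sources in $I_i$ is the stored number for $I_{i-1}$ plus the number of sources in $(B_{i-1}\cup\{x_i\})\setminus B_i$.
\item The peak and the test of the while loop depend only on the weights of the blocks, by Observation~\ref{obs:sums}. Each iteration of the loop decreases the number of blocks.
\end{itemize}
Finally, we compare $\sig(\sfR)$ with each of the $2^{O(k(w+\log k))}$ signatures already in $\T_i$. The total time is $2^{O(k(w+\log k))}$.
\end{proof}

\subsection{The dynamic programming algorithm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Compute $\T_1,\dots,\T_n$. By Proposition~\ref{prop:time}, this takes $2^{O(k(w+\log k))}\cdot n$ time. If there is a solution, then the empty state in $\T_0$ is extendable, and $\T_n\neq\emptyset$ by Proposition~\ref{prop:complete}. So if $\T_n=\emptyset$, Lemma~\ref{lem:words} allows us to report that the required decomposition does not exist. Otherwise take any $\sfS\in\T_n$. Since $I_n=V$, the word of $\sfS$ is a solution. We write it out and use Lemma~\ref{lem:words} to turn it into a connected path-decomposition of width at most $w$, in $O(wn)$ time.
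\end{proof}

As in~\cite{KPT}, one can dispense with the input decomposition. Only this last step uses an outside result.

\begin{theorem}
Given a connected $n$-vertex graph $G$ and an integer $k$, one can find a connected path-decomposition of $G$ of width at most $k$, or decide that $\cpw(G)>k$, in $2^{O(k^2)}\cdot n$ time.
\end{theorem}

\begin{proof}
Fürer's algorithm~\cite{Fur16} runs in $2^{O(k^2)}\cdot n$ time and either finds a path-decomposition of $G$ of width at most $k$ or determines that $\pw(G)>k$. In the first case, apply Theorem~\ref{th:main} with $w=k$. In the second, $\cpw(G)\ge\pw(G)>k$.
\end{proof}

\end{document}
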